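\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\ve}{\epsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\DeclareMathOperator{\osc}{osc}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{\textbf{#1}}\ }

\begin{document}

\title{A short proof of shock formation and construction for 1-D $n\times n$
strictly hyperbolic conservation laws with small data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ding and Yin proved that, for a 1-D $n\times n$ strictly hyperbolic system of conservation laws,
small smooth data satisfying a generic nondegenerate condition lead to gradient blowup at a single
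point, from which a Lax shock develops. We give a short proof of their theorem. The smooth solution
is followed only up to the blowup time, where it has a cube-root cusp. The shock and the solution
on its two sides then come from one contraction, whose estimates involve only first derivatives and
one explicit weight taken from the Burgers equation. From the theory of hyperbolic systems we quote
only the local theory of classical solutions and Lax's description of weak shocks.
\end{abstract}

\noindent\textbf{Keywords:} hyperbolic conservation laws, geometric blowup, shock formation,
shock development.

\section{Introduction}

Smallness and smoothness of the initial data do not protect a genuinely nonlinear system of
conservation laws from singularities. The characteristics of one family focus, the gradient becomes
infinite, and a shock is expected to grow out of the focus. We are concerned with this process for
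the Cauchy problem
\begin{equation}\label{CP}
\p_tu+\p_xf(u)=0,\qquad u(x,0)=\ve u_0(x),
\end{equation}
where $u\in\R^n$, $f$ is smooth, $\ve>0$ is small, and $u_0\in C^\infty(\R)$ is supported in a
compact interval $I$. Near $u=0$ the matrix $f'(u)$ is assumed to have real eigenvalues
$\lambda_1<\dots<\lambda_n$. Its left and right eigenvectors are normalized by
$\ell_kr_m=\delta_{km}$, and we put
\[
N_k(x)=(\nabla\lambda_k\cdot r_k)(0)\;\ell_k(0)u_0'(x),\qquad M_k=\min_{\R}N_k\le0 .
\]

John \cite{John} proved gradient blowup for \eqref{CP} when all families are genuinely nonlinear,
and Liu \cite{Liu} allowed linearly degenerate families. H\"ormander \cite{Hor} showed that the
lifespan $T_\ve$ satisfies $\ve T_\ve\to1/\max_k|M_k|$. Alinhac \cite{Ali} described the singularity
as a \emph{geometric blowup}: the equations in characteristic coordinates, called the blowup system,
have a regular solution, and only the change of coordinates degenerates.

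For the shock issuing from the blowup point of a scalar law, see \cite{YZ1}. The $p$-system was
treated by Lebaud \cite{Leb}, Chen--Dong \cite{CD} and Kong \cite{Kong}, and $3\times3$ systems by
Chen--Xin--Yin \cite{CXY}. For the Euler equations with symmetry see Yin \cite{Yin},
Christodoulou--Lisibach \cite{CL} and Buckmaster--Drivas--Shkoller--Vicol \cite{BDSV}, and for a
system with rotation see \cite{CWX}. Ding and Yin \cite{DY} settled the general $n\times n$ case.
They solve the blowup system beyond $T_\ve$ by an iteration, put the resulting multivalued solution
in cusp normal form, cut it along an approximate shock, and correct it by a second iteration. The
correction uses second derivatives of the approximate solution and a sharp bound for the compression
of characteristics. For simple-wave data, Yin and Zhu \cite{YZ2} follow \cite{BDSV} and start from
the cusp at the blowup time. They use three derivatives of the cusp, solve the problem for a
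prescribed curve, and find the true shock by a second fixed point argument. They also obtain a $C^2$
shock curve and a uniqueness statement, which we do not pursue.

As in \cite{DY}, we assume that for some $i$ the following generic nondegenerate condition holds:
\begin{equation}\label{ND}
M_i<M_j\ \ (j\ne i),\qquad N_i\text{ has a unique minimum point }x_0,\qquad N_i''(x_0)>0 .
\end{equation}
Then $M_i<0$, the point $x_0$ is interior to $I$, and the $i$-th family is genuinely nonlinear near
$0$, that is, $\nabla\lambda_i\cdot r_i\neq0$. A \emph{weak entropy solution with an $i$-shock}
$x=\phi(t)$ is a weak solution, $C^1$ off this curve, whose left and right limits $u_-,u_+$ satisfy
Lax's inequalities after the initial point of the curve:
\begin{equation}\label{Lax}
\lambda_i(u_+)<\phi'<\lambda_i(u_-),\qquad \lambda_{i-1}(u_-)<\phi'<\lambda_{i+1}(u_+).
\end{equation}
Here $\lambda_0=-\infty$ and $\lambda_{n+1}=+\infty$. The result to be proved is the main theorem
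of \cite{DY}.

\begin{theorem}[Ding--Yin]\label{main}
Assume \eqref{ND}. There are $\ve_0,\delta_0,C>0$, depending only on $f$ and $u_0$, such that the
following holds for $0<\ve\le\ve_0$. For some $T_\ve=(\ve|M_i|)^{-1}+O(1)$, problem \eqref{CP} has
a unique solution $u\in C(\R\times[0,T_\ve])\cap C^1(\R\times[0,T_\ve))$. It satisfies
$|u|\le C\ve$ and $\|\p_xu(\cdot,t)\|_\infty\to\infty$ as $t\uparrow T_\ve$, and its gradient is
unbounded near exactly one point $(x_\ve,T_\ve)$.

The solution extends to $\R\times[0,T_\ve+\delta_0]$ as a weak entropy solution with an $i$-shock
$\phi\in C^1[T_\ve,T_\ve+\delta_0]$. With $u_*=u(x_\ve,T_\ve)$ and $\lambda_*=\lambda_i(u_*)$, we
have for $T_\ve\le t\le T_\ve+\delta_0$:
\begin{itemize}
\item[(i)] $|\phi(t)-x_\ve-\lambda_*(t-T_\ve)|\le C\ve^2(t-T_\ve)^2$;
\item[(ii)] $u$ is $C^1$ off the shock, and
$|u(x,t)-u_*|\le C\ve\big((t-T_\ve)^3+(x-x_\ve-\lambda_*(t-T_\ve))^2\big)^{1/6}$.
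\end{itemize}
\end{theorem}

\begin{remark}
Three observations shorten the proof.
\begin{itemize}
\item The blowup system never has to be solved. For $t<T_\ve$ its solution already exists, a linear
induction bounds its derivatives, and interpolation identifies the cusp.
\item After $T_\ve$, derivatives need not be compared with those of an approximate solution. It is
enough to propagate the upper bound $|\p_x\lambda_i(u)|\le\frac34W$ for an explicit weight $W$. This
bound reproduces itself because $\frac13e^{3/4}<\frac34$.
\item In the norm $\sup|g|/(t-T_\ve)$, the same bound makes the iteration contract, for the solution
and the shock speed together. Repeating the derivative estimate for oscillations then gives $C^1$
convergence without any second derivatives.
\end{itemize}
\end{remark}

\begin{remark}
Several ingredients are borrowed. Lemma \ref{first} is the estimate of John and H\"ormander, which we
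reprove. Regularity in characteristic coordinates up to the blowup time appears in other settings in
\cite{CP,ACG}. The linear scheme \eqref{scheme} is essentially that of \cite{Leb,CXY,DY}. Taking the
cusp as Cauchy data and comparing with the Burgers equation follows \cite{BDSV,YZ2}. Dividing
differences by the time is the device of Nagumo's uniqueness criterion for ODEs, and the oscillation in
Lemma \ref{C1} is built from the relaxed limits of Barles and Perthame \cite{BP}.
\end{remark}

We use two classical results.
\begin{itemize}
\item[(A)] \emph{Local theory} (\cite[Ch.~4]{Hor}, \cite[Ch.~1]{LY}). Compactly supported $C^1$ data
with values near $0$ give a local $C^1$ solution, which is smooth if the data are. It continues as
long as $u$ stays in a compact subset of the region of strict hyperbolicity and $\p_xu$ stays
bounded. $C^1$ solutions are unique in domains of determinacy. If the data are $O(\ve)$ in $C^1$,
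then on any fixed time interval the solution exists and is $O(\ve)$ in $C^1$ for small $\ve$.
\item[(B)] \emph{Weak shocks} (\cite{Lax}, \cite[\S\S7.3, 8.2]{Daf}). Near $0$ there are $n-1$
independent $i$-Riemann invariants $w=(w_j)_{j\ne i}$, meaning $\nabla w_j\cdot r_i=0$. Write
$[g]=g_+-g_-$. The relation $[f(u)]=\sigma[u]$ has an $i$-th branch of solutions $(u_+,\sigma)$,
smoothly parametrized by $u_-$ and $[\lambda_i]$ near $0$, on which $[w]=O([\lambda_i]^3)$ and
$\sigma=\frac12(\lambda_i(u_-)+\lambda_i(u_+))+O([\lambda_i]^2)$.
\end{itemize}

Section 2 proves the blowup statement. Section 3 describes the cusp and introduces the weight.
Section 4 sets up the iteration, and Section 5 proves its convergence and completes the proof.
Section 6 comments on physical systems, and the Appendix contains a calculus lemma. Throughout, $j$
denotes an index different from $i$, vectors carry the maximum norm, and the constants in $C$ and
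$O(\cdot)$ depend only on $f$ and $u_0$.

\section{Geometric blowup of the smooth solution}

\subsection{Wave decomposition and first order estimates}

Fix a closed ball $\mathcal B$ about $0$ and $g_0>0$ such that
$|\lambda_k(u)-\lambda_m(u')|\ge g_0$ for $k\ne m$ and $u,u'\in\mathcal B$. Let $T=T_\ve$ be the
lifespan of the smooth solution with values in the interior of $\mathcal B$. Put $\tau_*=1/|M_i|$
and fix $\bar\tau>\tau_*$ with $1+\bar\tau M_j>0$ for all $j\ne i$.

Write $u_x=\sum v_kr_k$, so that $u_t=-\sum\lambda_kv_kr_k$. The identity $u_{xt}=u_{tx}$ gives
\begin{equation}\label{John}
\p_tv_k+\p_x(\lambda_kv_k)=Q_k:=\sum_{l\ne m}(\lambda_m-\lambda_l)\,
\ell_k\big((r_m\cdot\nabla)r_l\big)\,v_lv_m .
\end{equation}
Let $x=X_k(\xi,t)$ be the $k$-characteristic from $(\xi,0)$, and put $K_k=\p_\xi X_k>0$ and
$h_k=K_k\,v_k(X_k,t)$. At fixed $\xi$,
\begin{equation}\label{hK}
\p_th_k=K_kQ_k,\qquad
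\p_tK_k=K_k\p_x\lambda_k=(\nabla\lambda_k\cdot r_k)h_k+K_k\sum_{m\ne k}(\nabla\lambda_k\cdot r_m)v_m .
\end{equation}
Let $\Sigma_k$ be the strip swept out by the $k$-characteristics from $I$. The strips are pairwise
disjoint for $t>t_0:=|I|/g_0$. For $t\le t_0$ we have $|u_x|\le C\ve$ by (A).

\begin{lemma}\label{first}
For small $\ve$ and $t<\min(T,\bar\tau/\ve)$ we have $|u|\le C\ve$, $|v_k|\le C\ve^2$ outside
$\Sigma_k$, and
\[
h_k=\ve\,\ell_k(0)u_0'(\xi)+O(\ve^2),\qquad K_k=1+\ve tN_k(\xi)+O(\ve).
\]
\end{lemma}

\begin{proof}
Fix $A$ larger than all the numbers $\|\ell_k(0)u_0'\|_\infty$ and $1+\bar\tau\|N_k\|_\infty$.
Assume that on a time interval $[0,t_1]$
\begin{equation}\label{boot}
|h_k|\le A\ve,\qquad K_k\le A,\qquad \nu:=\max_k\sup_{(x,t)\notin\Sigma_k}|v_k|\le\ve^{3/2}.
\end{equation}
This is true for small $t_1$, and the assertions of the lemma strictly improve it. By continuity it
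suffices to prove them under \eqref{boot}. Put $\mu=\ve+\nu/\ve\le2\ve^{1/2}$.

Let $\xi$ be the label of the $m$-th family. On a line $t=\text{const}$ we have
$|v_m|\,dx=|h_m|\,d\xi$. On a $k$-characteristic with $k\ne m$ we have
$K_m\,d\xi=(\lambda_k-\lambda_m)\,dt$, so $\xi$ is monotone and
$|v_m|\,dt\le g_0^{-1}|h_m|\,|d\xi|$. In both cases the integral of $|v_m|$ is $O(\ve)$ inside
$\Sigma_m$. It is $O(\nu/\ve)$ outside, since the time and the length of the support are $O(1/\ve)$.
Hence
\[
|u|\le C\mu,\qquad \int\omega_k\,dt\le C\mu\ \text{ along $k$-characteristics, where }
\omega_k=\sum_{m\ne k}|v_m| .
\]
For $t>t_0$ and $l\neq m$, one of $|v_l|,|v_m|$ is at most $\nu$. So \eqref{hK} gives
\[
|\p_th_k|\le C\omega_k|h_k|+C\nu\omega_k+C\ve^2\mathbf 1_{\{t\le t_0\}} .
\]
Since $\nu\mu\le2\ve^2$, Gronwall's inequality yields
$|h_k(\xi,t)-h_k(\xi,0)|\le C\mu|h_k(\xi,0)|+C\ve^2$. Thus $h_k=\ve\ell_k(0)u_0'+O(\ve\mu)$. Next,
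$\p_tK_k=\ve N_k+O(\ve\mu+\omega_k)$, so $K_k=1+\ve tN_k+O(\mu)$. For $\xi\notin I$ we have
$h_k(\xi,0)=N_k(\xi)=0$, whence $|h_k|\le C\ve^2$ and $K_k\ge\frac12$. Therefore $\nu\le C\ve^2$ and
$\mu\le C\ve$.
\end{proof}

Since $K_i(x_0,t)>0$ and $1+\bar\tau M_i<0$, the lemma forces $T<\bar\tau/\ve$. It also gives
$K_j\ge1/C$, so $|v_j|\le C\ve$ on $\R\times[0,T)$ for $j\ne i$.

\subsection{Higher order estimates for the blowup system}

In the rest of this section we use the coordinates $(\xi,t)$ of the $i$-th family, and write $X,K,h$
for $X_i,K_i,h_i$. The quantities $Y=(u,K,h/\ve)$ and $Z=(v_j/\ve)_{j\ne i}$ are bounded uniformly
in $\ve$. They satisfy
\begin{equation}\label{BS}
\p_tY=\ve F(Y,Z),\qquad (\p_\xi+b_j\p_t)Z_j=\ve G_j(Y,Z),\qquad b_j=\frac{K}{\lambda_j-\lambda_i},
\end{equation}
with smooth $F,G_j$ independent of $\ve$. The first equation consists of \eqref{hK} and
$\p_tu=\sum_j(\lambda_i-\lambda_j)v_jr_j$. The second is \eqref{John} multiplied by $b_j/\ve$. The
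right sides are smooth because neither $Q_k$ nor $v_j\p_x\lambda_j$ contains $v_i^2$, and $Kv_i=h$.

\begin{lemma}\label{higher}
The derivatives of $(Y,Z)$ of order at most $3$ are bounded by $C$ on $\R\times[0,T)$.
\end{lemma}

\begin{proof}
At $t=0$ we have $K=1$, so \eqref{BS} can be solved for the $t$-derivatives and the bounds hold
there. Let $1\le m\le3$, and suppose that the derivatives of order less than $m$ are bounded. By the
first equation, every derivative of $Y$ of order at most $m$ that contains $\p_t$ is $O(\ve)$. In
particular $\p_t^kb_j=O(\ve)$ for $1\le k\le m$, and hence
\[
|(\p_\xi+b_j\p_t)\p_t^mZ_j|\le C\ve(1+|\p_t^mZ|).
\]
Integrate in $\xi$ along a $j$-characteristic, back to $t=0$. On it $\xi$ is monotone. The part with
$\xi\in I$ has $\xi$-length at most $|I|$, and elsewhere $K\ge\frac12$, so $|d\xi|\le C\,dt$. Thus the
finite quantity $B(t)=1+\sup_{s\le t}\|\p_t^mZ(\cdot,s)\|_\infty$ satisfies
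\[
B(t)\le C+C\ve B(t)+C\ve\int_0^tB(s)\,ds .
\]
As $\ve$ is small and $\ve T\le\bar\tau$, we get $B\le C$. The second equation gives
$\p_\xi^k\p_t^{m-k}Z_j=-b_j\p_\xi^{k-1}\p_t^{m-k+1}Z_j+O(1)$ for $k=1,\dots,m$, which bounds the other
derivatives of $Z$ of order $m$. Finally $|\p_t\p_\xi^mY|\le C\ve(1+|\p_\xi^mY|)$, and Gronwall's
inequality bounds $\p_\xi^mY$.
\end{proof}

Consequently $X,Y,Z$ extend to $\R\times[0,T]$ as $C^2$ functions with Lipschitz second derivatives.

\subsection{The blowup point}

\begin{lemma}\label{point}
We have $\ve T=\tau_*+O(\ve)$. The function $K(\cdot,T)$ has exactly one zero $\xi_\ve$, and
$\xi_\ve\to x_0$ as $\ve\to0$. With $\eta=\xi-\xi_\ve$ and some $\alpha,\beta\in[1/C,C]$, at time $T$,
\begin{equation}\label{Taylor}
K=3\alpha\eta^2+O(|\eta|^3),\qquad K\ge\min(1,\eta^2)/C,\qquad \p_tK=-\ve\big(\beta+O(|\eta|)\big).
\end{equation}
\end{lemma}

\begin{proof}
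If $K(\cdot,T)$ had no zero, $v_i=h/K$ would be bounded and the solution would continue by (A). So
$0=\min K(\cdot,T)=1+\ve TM_i+O(\ve)$, which is the first claim. The function
$g=K(\cdot,T)-1-\tau_*N_i$ now satisfies $\|g\|_\infty\le C\ve$ and $\|g'''\|_\infty\le C$. By
interpolation, $\|g''\|_\infty\le C\ve^{1/3}$. By \eqref{ND}, $1+\tau_*N_i\geq0$ vanishes only at
$x_0$, has positive second derivative there, and equals $1$ outside $I$. Hence
$\p_\xi^2K(\cdot,T)\ge1/C$ on a fixed interval around $x_0$, and $K(\cdot,T)\ge1/C$ outside it. As
$K\ge0$, the zero is unique, it tends to $x_0$, and Taylor's formula gives the first two relations in
\eqref{Taylor}. The third holds because $\p_tK(\xi_\ve,T)=\ve N_i(\xi_\ve)+O(\ve^2)$ by \eqref{hK},
while $\p_\xi\p_tK=O(\ve)$ by \eqref{BS}.
\end{proof}

Put $x_\ve=X(\xi_\ve,T)$. The map $(\xi,t)\mapsto(X,t)$ is a homeomorphism of $\R\times[0,T]$, and a
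local diffeomorphism except at $(\xi_\ve,T)$. So $u(x,t)$ is continuous up to $t=T$, and $C^1$ except
at $(x_\ve,T)$. Along $\xi=\xi_\ve$ we have $\p_x\lambda_i=\p_tK/K\to-\infty$ as $t\uparrow T$. With
the uniqueness in (A), this proves the first paragraph of Theorem \ref{main}. Since $K\le C$,
\eqref{Taylor} also shows that for each $\delta>0$
\begin{equation}\label{away}
|\p_xu(x,T)|\le C_\delta\,\ve\qquad\text{for }|x-x_\ve|\ge\delta .
\end{equation}

\section{Analysis near the blowup point}

\subsection{The reduced system and its data}

Replace $(x,t,f(u))$ by $(x-x_\ve-\lambda_*(t-T),\,t-T,\,f(u)-\lambda_*u)$. The blowup point is now the
origin, and $\lambda:=\lambda_i(u)$ vanishes at $u_*$. After an affine change, the Riemann invariants
satisfy $w_j(u_*)=0$ and $\nabla w_j(u_*)=\ell_j(u_*)$. By genuine nonlinearity, $U=(\lambda,w)$ is a
system of coordinates centered at $u_*$, with bounds uniform in $\ve$. We write $U_i=\lambda$ and
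$U_j=w_j$.

The covectors $\nabla w_j-\ell_j$ and $\nabla\lambda-(\nabla\lambda\cdot r_i)\ell_i$ annihilate $r_i$,
so they are combinations of the gradients of the Riemann invariants. Thus for $C^1$ solutions the system
is equivalent to
\begin{equation}\label{char}
(\p_t+\lambda_k\p_x)U_k=p_k(U)\cdot(\p_t+\lambda_k\p_x)w\quad(1\le k\le n),\qquad p_j(0)=0\quad(j\neq i),
\end{equation}
with smooth $p_k$. By (B) and Taylor's formula there are smooth $H,S$ such that the
Rankine--Hugoniot conditions hold whenever
\begin{equation}\label{RH}
[w]=[\lambda]^3H(U_-,[\lambda]),\qquad
\sigma=\tfrac12(\lambda_-+\lambda_+)+[\lambda]^2S(U_-,[\lambda]).
\end{equation}

Let $U^0=(\lambda^0,w^0)$ be the solution at the blowup time. It is continuous, it is $C^1$ for
$x\ne0$, and $U^0(0)=0$.

\begin{lemma}\label{data}
There are $L$ independent of $\ve$ and $\kappa\in[\ve/C,C\ve]$ such that, on an interval about $0$
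independent of $\ve$, the function $w^0$ is $C^1$ and
\begin{equation}\label{cusp}
|\p_xw^0|\le L\kappa^2,\qquad
\big|\p_x\lambda^0+\tfrac13\kappa|x|^{-2/3}\big|\le L\kappa|x|^{-1/3}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{Taylor}, $x=\alpha\eta^3(1+O(|\eta|))$ and
$\p_x\lambda^0=-\frac{\ve\beta}{3\alpha\eta^2}(1+O(|\eta|))$. This gives the second bound with
$\kappa=\ve\beta\alpha^{-1/3}$. Next, $\p_xw^0=\sum_{j\ne i}v_j\,(r_j\cdot\nabla)w$ does not involve
$v_i$, so it extends continuously to $x=0$. A fixed neighborhood of $x=0$ lies in $\Sigma_i$, hence
outside every $\Sigma_j$, and there $|v_j|\le C\ve^2$.
\end{proof}

We may assume $\kappa\le1$. The function $\Lambda(y)=\lambda^0(y^3)$ satisfies
\begin{equation}\label{Lam}
|\Lambda'(y)+\kappa|\le3L\kappa|y|,\qquad|\Lambda(y)+\kappa y|\le2L\kappa y^2 .
\end{equation}

\subsection{The Burgers weight}

We shall use the coordinate $z=x-\phi(t)$, in which the shock is $z=0$. Fix $c\ge1$, independent of
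$\ve$, with $2/c\le|\lambda_j(u_*)|\le c/2$ for $j\ne i$. For small $\delta>0$ let
\[
\Omega_\pm=\{(z,t):\ \pm z\ge0,\ t\ge0,\ |z|+ct\le\delta\}.
\]
Let $\Omega$ be the disjoint union of these two closed triangles, so that a function on $\Omega$ has
two traces on $z=0$. Let $\Omega'$ be $\Omega$ with the origin removed from both.

Define $y(z,t)$ on $\Omega_\pm$ by
\[
z=y^3-\kappa ty,\qquad\pm y\ge\sqrt{\kappa t}.
\]
Then $-\kappa y$ is the entropy solution of the Burgers equation with data $-\kappa z^{1/3}$. We have
$y=\pm\sqrt{\kappa t}$ on $z=0$. From $|z|=|y|(y^2-\kappa t)$ and implicit differentiation,
\begin{equation}\label{y}
|z|^{1/3}\le|y|\le|z|^{1/3}+\sqrt{\kappa t},\qquad
0<y_z=\frac1{3y^2-\kappa t}\le\frac1{2y^2},\qquad y_t=\kappa yy_z .
\end{equation}
Our weight is
\begin{equation}\label{W}
W=\kappa/y^2,\qquad\text{and it satisfies}\qquad W\le1/t,\qquad W\le|z|^{-2/3}.
\end{equation}

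Below we first fix a large constant $M$ and then take $\delta$ small. Until both are fixed, $C$ is
independent of them. The symbol $o(1)$ denotes a quantity that tends to $0$ as $\delta\to0$ with $M$
fixed, uniformly in everything else, including $\kappa$. For instance $y=o(1)$, and therefore
\begin{equation}\label{small}
\kappa^2=o(1)\,W,\qquad\kappa^2=o(1)\,\kappa|y|W .
\end{equation}

\section{Construction of approximate shock solutions}

\subsection{The iteration scheme}

Let $\A$ be the set of $U=(\lambda,w)\in C(\Omega)\cap C^1(\Omega')$ with $U(\cdot,0)=U^0$ and
\begin{equation}\label{class}
|\lambda-\Lambda(y)|\le M\kappa^2t,\qquad|\lambda_z|\le\tfrac34W,\qquad
|\lambda_t|\le\kappa|y|W,\qquad|w_z|,|w_t|\le2cL\kappa^2 .
\end{equation}
By \eqref{cusp}--\eqref{y}, it contains $(\Lambda(y),w^0(z))$. Given $U\in\A$, define $\sigma(t)$ by
the second formula in \eqref{RH}, and put
\[
a_k=\lambda_k(U)-\sigma,\qquad D_k=\p_t+a_k\p_z,\qquad p_k=p_k(U).
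\]
From \eqref{Lam}, \eqref{class} and $\kappa t\le y^2$ we obtain
\begin{equation}\label{basic}
|U|\le C\kappa|y|,\quad|\nabla_{z,t}U|\le CW,\quad|\sigma|\le(M+C)\kappa^2t,\quad
|a_i+\kappa y|\le2M\kappa^2t+C\kappa y^2 .
\end{equation}
The bound for $\sigma$ holds because the two traces of $\kappa y$ cancel. In particular
\begin{equation}\label{speeds}
a_i=-(1+o(1))\kappa y,\qquad 1/c\le|a_j|\le c,
\end{equation}
and each $a_j$ has one sign on all of $\Omega$. So the $i$-characteristics run into $z=0$ from both
sides, and the others cross it. The next approximation $\hat U=(\hat\lambda,\hat w)$ is defined by
integrating along them:
\begin{equation}\label{scheme}
D_k\hat U_k=p_k\cdot D_kw\quad(1\le k\le n),\qquad\hat U(\cdot,0)=U^0,\qquad
[\hat w]=[\lambda]^3H(U_-,[\lambda]).
\end{equation}
A fixed point of $U\mapsto\hat U$ solves \eqref{char} and \eqref{RH} with $\phi'=\sigma$.

For $P=(z,t)\in\Omega'$, let $\gamma_k$ be the backward integral curve of $D_k$ from $P$, parametrized
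by the time $s\in[0,t]$. By \eqref{speeds} it stays in $\Omega$ and ends at a point $(z_0,0)$. The curve
$\gamma_i$ stays in the triangle of $P$ and has $z_0\ne0$. A curve $\gamma_j$ passes from one triangle to
the other at most once. Let $s_*\in(0,t]$ be the time at which $\gamma_k$ does so, and put $s_*=0$ if it
does not.

\begin{lemma}\label{curves}
\begin{itemize}
\item[(a)] On $\gamma_i$ we have $W=(1+o(1))W(P)\le(1+o(1))/t$ and
$|y-y(P)|\le(\frac23M+C)\kappa t$.
\item[(b)] For $\eta>0$, $\int_{\gamma_j\cap\{|z|\le\eta\}}W\,ds\le C\eta^{1/3}$. In particular
$\int_{\gamma_j}W\,ds=o(1)$.
\item[(c)] If $U^{(m)}\in\A$ converge uniformly and $P^{(m)}\to P$ in $\Omega'$, then the
corresponding $\gamma_k$, $z_0$, $s_*$ converge to limits that depend only on $P$ and $\lim U^{(m)}$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{y} and \eqref{basic}, $|D_iy|=|a_i+\kappa y|\,y_z\le M\kappa sW+C\kappa$. Since $sW\le1$,
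the variation of $y$ on $\gamma_i$ is at most $(M+C)\kappa t\le(M+C)y(P)^2=o(1)|y(P)|$. This gives the
first claim in (a). It follows that $\int_{\gamma_i}sW\,ds\le(\frac12+o(1))t$, which gives the second.
Part (b) follows from $W\le|z|^{-2/3}$ and $ds\le c\,|dz|$. In (c), the limiting speeds satisfy
\eqref{speeds} and are locally Lipschitz in $z$ on $\Omega'$. Their backward characteristics from $P$
are therefore unique, and the curves converge by the Arzel\`a--Ascoli theorem. The crossing times
converge because $|a_j|\ge1/c$.
\end{proof}

\subsection{Uniform estimates}

\begin{lemma}\label{inv}
If $M$ is large and $\delta$ is small, then $\hat U\in\A$ for every $U\in\A$.
\end{lemma}

\begin{proof}
The right sides of the differential equations in \eqref{scheme} are continuous on $\Omega'$ and
$O(\kappa^2)$. The prescribed jump is continuous and vanishes at $t=0$. Hence $\hat U\in C(\Omega)$.

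\step{Step 1. Estimate of $\hat\lambda$.}
We have $\hat\lambda(P)=\Lambda(y(z_0,0))+O(\kappa^2t)$. By \eqref{Lam} and Lemma \ref{curves}(a),
\[
|\hat\lambda(P)-\Lambda(y(P))|\le(\tfrac34M+C)\kappa^2t .
\]
We fix $M=4C$ with this $C$. This gives the first bound in \eqref{class}.

\step{Step 2. A formula for the derivatives.}
Suppose first that $z_0\neq0$, so that $\gamma_k$ avoids the origin. Apply Lemma \ref{app} in each
triangle met by $\gamma_k$. It shows that $\hat U_k$ is $C^1$ near $P$, with
\begin{gather}
\p_z\hat U_k=V_k+p_k\cdot w_z,\qquad\p_t\hat U_k=-a_kV_k+p_k\cdot w_t,\label{grad}\\
D_kV_k+(\p_za_k)V_k=R_k:=\p_zp_k\cdot w_t-\p_tp_k\cdot w_z .\label{ode}
\end{gather}
The initial value $V_k^0=\p_zU^0_k-p_k(U^0)\cdot\p_zw^0$ does not depend on $U$. Differentiating the
jump condition in $t$ gives
\[
[a_jV_j]=[p_j\cdot w_t]-\frac d{dt}\big([\lambda]^3H_j\big).
\]
So a crossing at time $s$ replaces $V_j$ by $\rho(s)V_j+J(s)$. Here $\rho$ is the ratio of the two
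traces of $a_j$, and $\pm J$ is the right side above divided by one of these traces. On $z=0$ we have
$|y|\le\sqrt s$, $|p_j|+|U|\le C\kappa|y|$ and $|U_t|\le C\kappa^2/|y|$. Together with \eqref{class},
this gives
\begin{equation}\label{ingr}
|\p_za_i|=|\lambda_z|\le\tfrac34W,\qquad|\p_za_j|\le CW,\qquad|R_k|\le C\kappa^2W,\qquad
|J|\le C\kappa^2\sqrt s,
\end{equation}
and $|\rho-1|\le C\sqrt s$. Put $\rho(0)=1$, $J(0)=0$ and $E(s)=\exp(-\int_s^t\p_za_k)$. Solving
\eqref{ode} along $\gamma_k$, we find
\begin{equation}\label{V}
V_k(P)=\rho(s_*)\Big(E(0)V_k^0(z_0)+\int_0^{s_*}ER_k\,ds\Big)+E(s_*)J(s_*)+\int_{s_*}^tER_k\,ds .
\end{equation}

It remains to consider $k=j$ and the points with $z_0=0$. They lie on a single $C^1$ curve. Indeed,
two $j$-characteristics from the origin stay in one triangle and satisfy $|z|\ge s/c$. Between them
$|\p_za_j|\le Cs^{-2/3}$, so they coincide by Gronwall's inequality. The right side of \eqref{V} is
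continuous across this curve, by Lemma \ref{curves}(b),(c) and the continuity of $V_j^0$, $\rho$ and $J$
at $0$. Since $\hat U_j$ is continuous, it is $C^1$ across the curve. Thus $\hat U\in C^1(\Omega')$, and
\eqref{grad} and \eqref{V} hold on all of $\Omega'$.

\step{Step 3. Estimates of the derivatives.}
For $k=i$ we have $s_*=0$. Lemma \ref{curves}(a) and \eqref{cusp} give
\[
\int_{\gamma_i}W\,ds\le1+o(1),\qquad E\le e^{3/4}+o(1),\qquad|V_i^0(z_0)|\le(\tfrac13+o(1))W(P).
\]
For $k=j$, Lemma \ref{curves}(b) gives $E=1+o(1)$, and $|V_j^0|\le(L+o(1))\kappa^2$ because
$p_j=o(1)$. Inserting these bounds and \eqref{ingr} in \eqref{V}, and using \eqref{small}, we get
\begin{equation}\label{Vb}
|V_i|\le(q+o(1))W,\qquad|V_j|\le(L+o(1))\kappa^2,\qquad\text{where }q=\tfrac13e^{3/4}<0.71 .
\end{equation}
By \eqref{grad}, \eqref{speeds} and \eqref{small},
\[
|\hat\lambda_z|\le(q+o(1))W,\qquad|\hat\lambda_t|\le(q+o(1))\kappa|y|W,\qquad
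|\hat w_z|,|\hat w_t|\le(cL+o(1))\kappa^2 .
\]
For small $\delta$ these imply the remaining bounds in \eqref{class}.
\end{proof}

\section{Convergence of the iteration and proof of Theorem \ref{main}}

Put $\|g\|=\sup_{\Omega\cap\{t>0\}}|g|/t$. For $U,\tilde U\in\A$, a tilde marks the quantities built
from $\tilde U$, and $\Delta g=g-\tilde g$. By \eqref{class}, $\|\Delta U\|<\infty$.

\begin{lemma}\label{contr}
There is a constant $C_0>0$ such that, for small $\delta$,
\[
\|\Delta\hat\lambda\|+2C_0\|\Delta\hat w\|\le\tfrac45\big(\|\Delta\lambda\|+2C_0\|\Delta w\|\big).
\]
\end{lemma}

\begin{proof}
Subtracting the two schemes and using \eqref{grad} for $\tilde U$ gives
\begin{equation}\label{diff}
D_k(\Delta\hat U_k-p_k\cdot\Delta w)=-\Delta a_k\,\tilde V_k+\Delta p_k\cdot D_k\tilde w
-D_kp_k\cdot\Delta w .
\end{equation}
The differentiated quantity vanishes at $t=0$.

Let $k=i$. By \eqref{RH}, at time $s$ we have
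$|\Delta a_i|\le|\Delta\lambda|+|\Delta\sigma|\le(2\|\Delta\lambda\|+o(1)\|\Delta U\|)s$. Also
$|\tilde V_i|\le\frac34W$, $|D_i\tilde w|\le C\kappa^2=o(1)W$ and $|D_ip_i|\le CW$. So the right side of
\eqref{diff} is bounded by $\big((\frac32+o(1))\|\Delta\lambda\|+C\|\Delta w\|\big)sW$. Since
$\int_{\gamma_i}sW\,ds\le(\frac12+o(1))t$, there is $C_0$ with
\[
\|\Delta\hat\lambda\|\le(\tfrac34+o(1))\|\Delta\lambda\|+C_0\|\Delta w\| .
\]

Let $k=j$. The right side of \eqref{diff} is bounded by $C\|\Delta U\|sW$, whose integral over
$\gamma_j$ is $o(1)\|\Delta U\|t$. The term $p_j\cdot\Delta w$, its jump at the crossing, and the jump
$\Delta([\lambda]^3H_j)$ are also $o(1)\|\Delta U\|t$, because $p_j$ and $[\lambda]$ are $o(1)$. Hence
$\|\Delta\hat w\|\le o(1)\|\Delta U\|$, and the lemma follows.
\end{proof}

Let $U^{(1)}=(\Lambda(y),w^0(z))$, and let $U^{(m+1)}$ be the image of $U^{(m)}$ under
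\eqref{scheme}. By Lemmas \ref{inv} and \ref{contr}, this sequence lies in $\A$ and converges
uniformly on $\Omega$.

\begin{lemma}\label{C1}
For small $\delta$, the first derivatives of $U^{(m)}$ converge locally uniformly on $\Omega'$.
\end{lemma}

\begin{proof}
For a locally bounded sequence $g=(g^{(m)})$ of continuous functions on $\Omega'$, put
\[
\osc g(P)=\limsup_{m\to\infty,\ P'\to P}g^{(m)}(P')-\liminf_{m\to\infty,\ P'\to P}g^{(m)}(P').
\]
This is unchanged by a shift of $m$, and it vanishes identically exactly when the sequence converges
locally uniformly. It is subadditive. If $B_1,B_2$ are continuous bounds for $|g_1|,|g_2|$, then
\[
\osc(g_1g_2)\le B_1\osc g_2+B_2\osc g_1,\qquad\osc e^{g_1}\le e^{B_1}\osc g_1 .
\]
Moreover, if $|g^{(m)}|\le CW$, then
\begin{equation}\label{Fatou}
\osc\int_{\gamma_k}g\,ds\le\int_{\gamma_k}\osc g\,ds .
\end{equation}
On the left the curves belong to $U^{(m)}$, and on the right $\gamma_k$ is their limit from Lemma
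\ref{curves}(c). This is Fatou's lemma, applied to the upper and lower limits. It applies because the
integrands are bounded near $\gamma_i$, and are uniformly integrable on the curves $\gamma_j$ by Lemma
\ref{curves}(b). The same argument covers the two integrals in \eqref{V}, whose endpoints converge.

We now drop the index $m$. Let $\theta\geq0$ be the least number such that, on $\Omega'$,
\begin{equation}\label{theta}
\osc\lambda_z\le\theta W,\qquad\osc\lambda_t\le\theta\kappa|y|W,\qquad
\osc w_z,\ \osc w_t\le\theta\kappa^2 ,
\end{equation}
the last bounds being componentwise. It is finite by \eqref{class}. The quantities $U$, $a_k$, $p_k$,
$\rho$, $s_*$ and $V_k^0(z_0)$ have zero oscillation. So the computation that gave \eqref{ingr} now
gives
\[
\osc\p_za_i\le\theta W,\qquad\osc\p_za_j\le C\theta W,\qquad\osc R_k\le C\theta\kappa^2W,\qquad
\osc J\le C\theta\kappa^2\sqrt s .
\]
The last bound also holds at $s=0$, by \eqref{ingr}. By \eqref{Fatou} and Lemma \ref{curves},
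\[
\osc E(s)\le(e^{3/4}+o(1))\,\theta\quad\text{for }k=i,\qquad
\osc E(s)\le o(1)\,\theta\quad\text{for }k=j .
\]
Now take oscillations in \eqref{V}, using the bounds for $E$ and $V_k^0$ from Step 3 above:
\[
\osc V_i\le(q+o(1))\theta W+C\theta\kappa^2=(q+o(1))\theta W,\qquad\osc V_j\le o(1)\theta\kappa^2 .
\]
The left sides of \eqref{grad} are the derivatives of $U^{(m+1)}$. By \eqref{speeds}, \eqref{small} and
$p_j=o(1)$, it follows that \eqref{theta} holds with $\frac34\theta$ in place of $\theta$. Hence
$\theta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The blowup statement was proved in Section 2. We keep the shifted coordinates of Section 3 and fix
$M$ and $\delta$ as above. They are independent of $\ve$, and constants may now depend on them. By
Lemmas \ref{contr} and \ref{C1}, $U=\lim U^{(m)}$ belongs to $\A$ and is a fixed point of
\eqref{scheme}. Put
\[
\delta_0=\frac{\delta}{8c},\qquad\phi(t)=\int_0^t\sigma(s)\,ds,
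\]
and let $u(x,t)$ be the state with coordinates $U(x-\phi(t),t)$. Then $\phi\in C^1[0,\delta_0]$ and
$|\phi|\le ct\le\delta/8$, so $u$ is defined for $|x|\le\frac34\delta$, $0\le t\le\delta_0$. Off the
curve $x=\phi(t)$ it is a $C^1$ solution, by \eqref{char}. On the curve it satisfies the
Rankine--Hugoniot conditions, by \eqref{RH}. The inequalities \eqref{Lax} follow from \eqref{speeds}.

Next we extend $u$ to all $x$. Multiply the data at the blowup time by a fixed cutoff that vanishes
near $x=0$ and equals $1$ for $|x|\ge\delta/4$. By \eqref{away}, the result is $O(\ve)$ in $C^1$. By
(A), for small $\ve$ it generates a $C^1$ solution $u^{\rm ext}=O(\ve)$ on $\R\times[0,\delta_0]$. By
uniqueness, $u^{\rm ext}=u$ for $\frac14\delta+ct\le|x|\le\frac34\delta-ct$, and so near
$|x|=\delta/2$. We set $u=u^{\rm ext}$ for $|x|\ge\delta/2$. Joined to the smooth solution, this
function is bounded, is a classical solution off the shock, and satisfies the jump conditions on it. It
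is therefore a weak solution: cutting off a test function within distance $\eta$ of the blowup point
produces an error $O(\eta)$.

Finally, \eqref{basic} gives $|\phi(t)|\le C\kappa^2t^2$, which is (i). For $|x|\le\delta/2$,
\eqref{basic} and \eqref{y} give
\[
|u-u_*|\le C\kappa\big(|x-\phi(t)|^{1/3}+t^{1/2}\big)\le C\ve\,(t^3+x^2)^{1/6}.
\]
For $|x|\ge\delta/2$ the final bound follows from $|u|+|u_*|\le C\ve$. This proves (ii).
\end{proof}

\begin{remark}
By \eqref{class}, $|w|\le C\ve^2(|x|+t)\le C\ve^2(t^3+x^2)^{1/3}$ near the blowup point. This is the
finer estimate of the good components stated in \cite{DY}.
\end{remark}

\section{Applications}

Two remarks make Theorem \ref{main} available for the physical systems discussed in \cite{DY}. First,
the data may be $\bar u+\ve u_0+\ve^2u_1(\cdot,\ve)$, with $\bar u$ constant and $u_1$ smooth,
supported in $I$ and bounded in $C^4$. After translating $\bar u$ to $0$, the extra term is absorbed by
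the errors in Section 2. So the perturbation may be prescribed in nonconservative variables. This covers
plane elastic waves and the $7\times7$ MHD system near a strictly hyperbolic state, for any family
satisfying \eqref{ND}.

Second, the eigenvalues $\lambda_j$ with $j\ne i$ may be semisimple of constant multiplicity. One lets
$r_j$ and $\ell_j$ be smooth dual frames of the eigenspaces, so that $v_j$, $h_j$ and $w_j$ become
vectors. Then $Q_k$ in \eqref{John} still couples only waves of different speeds, and (A) and (B) remain
true since $\lambda_i$ is simple. The proof is otherwise unchanged. This covers steady supersonic plane
Euler flow and the $5\times5$ Lagrangian MHD system in conservation form.

\section{Appendix}

The following fact belongs to the classical $C^1$ theory; compare \cite{HW}. It is local, and it holds
up to a straight boundary after extending the coefficients across it.

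\begin{lemma}\label{app}
Let $a$ and $a_z$ be continuous, let $p,w$ be $C^1$ vector functions of $(z,t)$, and put
$D=\p_t+a\p_z$. Suppose that $Dg=p\cdot Dw$ along the integral curves of $D$, with $C^1$ data on a line
transversal to them. Then $g$ is $C^1$, and along these curves $V=g_z-p\cdot w_z$ satisfies
\[
DV+a_zV=p_z\cdot w_t-p_t\cdot w_z .
\]
\end{lemma}

\begin{proof}
The flow $z=\zeta(\eta,t)$ of $D$ is a $C^1$ change of variables, with $\zeta_\eta>0$ and
$D\zeta_\eta=a_z\zeta_\eta$. In the variables $(\eta,t)$, $D$ is the $t$-derivative, and
\[
\p_\eta\int_{t_1}^{t_2}p\cdot Dw\,dt=p\cdot\p_\eta w\Big|_{t_1}^{t_2}
+\int_{t_1}^{t_2}\big(\p_\eta p\cdot Dw-Dp\cdot\p_\eta w\big)\,dt .
\]
For smooth functions of $(\eta,t)$ this is an integration by parts. It extends to $C^1$ functions by
mollification, since the right side contains only first derivatives. Hence the integral on the left is
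$C^1$ in $(\eta,t_1,t_2)$, and $g$ is $C^1$. As $\p_\eta=\zeta_\eta\p_z$, the identity says that
$D(\zeta_\eta V)=\zeta_\eta(p_z\cdot w_t-p_t\cdot w_z)$, which is the claim.
\end{proof}

\begin{thebibliography}{99}
\bibitem{CXY} S. Chen, Z. Xin, H. Yin, Formation and construction of shock wave for quasilinear
hyperbolic system and its application to inviscid compressible flow, research report, Institute of
Mathematical Sciences, Chinese University of Hong Kong.
\end{thebibliography}

\end{document}
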